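\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}

\title{Ramsey Configurations over a Fixed Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

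\begin{abstract}
We determine which point configurations are Ramsey in orthogonal, symplectic and unitary spaces of large dimension over a fixed finite field. A configuration is Ramsey if and only if it lies on a sphere whose equation lifts $p$-adically, a condition that can be checked by linear algebra. In that case every dense set contains a positive proportion of its copies. Earlier work of Lyall, Magyar and Parshall and of Sun treated spherical configurations over fields that are large in terms of the density. The proof rests on an equidistribution theorem for Teichm\"uller lifts of high-rank polynomials, valid over every finite field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The basic problem of Euclidean Ramsey theory is to decide which finite sets $X$ are Ramsey, meaning that for every $r$, each $r$-colouring of a space of large enough dimension contains a monochromatic congruent copy of $X$. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGM73} showed that a Ramsey set lies on a sphere, and Graham \cite{Gra94} conjectured the converse. Over the reals the problem was settled recently: P\'alv\"olgyi \cite{Pal26} disproved the conjecture, and the Ramsey sets are classified in \cite{OAI26} by a tensor condition over their coordinate field.

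The same problem has been studied in $\F_q^n$ with the dot product, usually in its stronger density form. Parshall \cite{Par17} treated simplices. Lyall, Magyar and Parshall \cite{LMP20} showed that sphericity is still necessary, and that dense sets contain every non-degenerate spherical configuration of $k+2$ points spanning $k$ dimensions. Sun \cite{Sun23} handled all spherical configurations of bounded complexity over prime fields.

The last two theorems need the field to be large in terms of the density. They say nothing about the regime of the original definition, where the field and the configuration are fixed and only the dimension grows with the number of colours. We know of no earlier characterization in that regime for any finite field. New obstructions do occur there: Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il \cite{BHJN26} showed that points have infinite Ramsey degree in symplectic spaces over $\F_2$.

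Here we give the characterization, for every finite field and all three classical geometries. It turns out that the colouring and density problems have the same answer.

\subsection{Statement of main result}

Fix a finite field $\F$ of order $q=p^\nu$. Let $K$ be the unramified extension of $\Q_p$ of degree $\nu$, let $\cO$ be its ring of integers, and write $c\mapsto\bar c$ for the reduction $\cO\to\F$. The Teichm\"uller lift $[t]$ of $t\in\F$ is the unique solution of $z^q=z$ in $\cO$ that reduces to $t$. It is multiplicative but not additive.

Fix also a geometry: orthogonal, symplectic or unitary. Put $t^*=t$ in the first two cases and $t^*=t^{\sqrt q}$ in the third. For a finite-dimensional $\F$-space $U$, let $\Form(U)$ be the additive group of quadratic, alternating or Hermitian forms on $U$, respectively. A sesquilinear form $b$ gives an element $\tau(b)\in\Form(U)$, namely
\[b(x,x),\qquad b(x,y)-b(y,x),\qquad\text{or}\qquad b(x,y)+b(y,x)^*,\]
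and every element arises this way. A \textbf{classical space} is a space $V$ with a non-degenerate $\kappa\in\Form(V)$; for quadratic forms we require the polar form to be non-degenerate. For an affine map $\phi\colon U\to V$, we write $\kappa_\phi\in\Form(U)$ for the pullback of $\kappa$ by the linear part of $\phi$.

\begin{defn}
A \textbf{configuration} is a set $X\subseteq U$ with affine span $U$, together with a possibly degenerate form $\beta\in\Form(U)$. A \textbf{copy} of it in $V$ is an injective affine map $\phi\colon U\to V$ with $\kappa_\phi=\beta$. The copy lies in $A\subseteq V$ if $\phi(X)\subseteq A$.

The configuration is \textbf{Ramsey} if for every $r$, each $r$-colouring of a classical space of sufficiently large dimension has a copy lying in one colour class. It is \textbf{density Ramsey} if for every $\delta>0$, each subset of density at least $\delta$ in a classical space of sufficiently large dimension contains a copy.
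\end{defn}

For the dot product in odd characteristic, Witt's theorem shows that these are the congruent copies of \cite{Sun23}. An orthogonal configuration is \textbf{spherical} if $X$ lies in the zero set of $\beta$ plus an affine function.

Given affine functions $\ell,\ell'\colon U\to\F$ with linear parts $\ell_\circ,\ell'_\circ$, write $\ell\otimes\ell'$ for the sesquilinear form $\ell_\circ(x)\ell'_\circ(y)^*$.

\begin{defn}
A \textbf{lifted quadric} is a formal sum $u=\sum_i c_i(\ell_i,\ell_i')$, where $c_i\in\cO$ and $\ell_i,\ell_i'$ are affine functions on $U$. Its values and its form are
\[u(x)=\sum_i c_i\,[\ell_i(x)\ell'_i(x)^*]\in\cO,\qquad \beta_u=\tau\Big(\sum_i\bar c_i\,\ell_i\otimes\ell_i'\Big)\in\Form(U).\]
A configuration $(X,\beta)$ is \textbf{$p$-adically spherical} if some lifted quadric $u$ has $\beta_u=\beta$ and $u(x)=0$ for all $x\in X$.
\end{defn}

\begin{thm}
\label{thm:main}
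The following are equivalent for a configuration $(X,\beta)$.
\begin{enumerate}
\item[(i)] It is Ramsey.
\item[(ii)] It is density Ramsey.
\item[(iii)] For every $\delta>0$ there is $c>0$ such that, in a classical space of sufficiently large dimension, every set of density at least $\delta$ contains at least a proportion $c$ of all its copies.
\item[(iv)] It is $p$-adically spherical.
\end{enumerate}
\end{thm}

There are finitely many pairs $(\ell,\ell')$, so (iv) is decided by computing the kernel of one matrix over $\cO$. It resembles the real criterion of \cite{OAI26}, in that the equation of the sphere must lift to a larger ring. We do not use that result. The following consequences show how (iv) works in practice.

\begin{cor}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] An orthogonal configuration with at most $p+2$ points is density Ramsey if and only if it is spherical.
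\item[(b)] If a group of affine isometries of order prime to $p$ acts transitively on $X$, then $(X,\beta)$ is density Ramsey.
\item[(c)] For odd $q$, every symplectic configuration is density Ramsey. Moreover, every $r$-colouring of the one-dimensional subspaces of a sufficiently large symplectic space has a monochromatic linear subspace of any prescribed isometry type.
\item[(d)] For odd $q$, the origin together with the vectors in $\{0,\pm1\}^{2p-1}$ having exactly $p$ non-zero entries is spherical for the dot product, but is not Ramsey.
\end{enumerate}
\end{cor}

The second statement in (c) shows that the result of \cite{BHJN26} on points does not extend to odd characteristic.

\subsection{Proof strategy}

Necessity of (iv) comes from one colouring: lift $\kappa$ to $\cO$ in coordinates, and record its value modulo a large power of $p$. This is the analogue of the colouring by distance from the origin in \cite{EGM73}. Integer lifts of coordinates are also used in \cite{BHJN26}.

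For sufficiency, we show that a set contains asymptotically as many copies of $(X,\beta)$ as of $(X,0)$. Copies of the second kind lie in totally isotropic affine subspaces, where the density theorem of Furstenberg and Katznelson supplies them. Write $e(\alpha)=e^{2\pi i\alpha}$. By Fourier expansion, it is enough to prove that
\begin{equation}
\label{eq:intro}
\E_\phi\, e(\Theta(\kappa_\phi))\prod_{x\in X}f_x(\phi(x))=o(1)
\end{equation}
for all $1$-bounded $f_x$ and all homomorphisms $\Theta\colon\Form(U)\to\R/\Z$ with $\Theta(\beta)\ne0$. The inverse theorem for the Gowers norms lets us assume that each $f_x$ is a polynomial phase. Three steps remain.

\medskip
\noindent\textbf{Integration:} Up to an error of bounded rank, the top derivative of any polynomial is matched by Teichm\"uller lifts of classical polynomials drawn from a fixed high-rank family. By induction, every polynomial is a function of these lifts and of linear forms.

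\medskip
\noindent\textbf{Equidistribution:} A combination of the lifts along $\F$-linear forms either vanishes identically or has high rank. So if \eqref{eq:intro} fails, then $\Theta(\kappa_\phi)$ cancels against a sum of functions of the individual points $\phi(x)$, on a subspace of bounded codimension.

\medskip
\noindent\textbf{Symmetrization:} Condition (iv) gives an integer weighting of maps into a hyperbolic plane that annihilates every function of a single point, but not $\Theta(\kappa_\phi)$. This is a contradiction. In the symplectic case the step plays the role of the symmetry argument of Green and Tao \cite{GT08}.

\subsection{Fixed characteristic}

The degrees of the polynomials above grow with $|X|$ and can far exceed $p$. We therefore need the non-classical polynomials of Tao and Ziegler \cite{TZ12}, and these account for the difference between spherical and $p$-adically spherical sets.

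Over prime fields, equidistribution of such polynomials along linear forms is due to Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL13} and to Hatami, Hatami and Lovett \cite{HHL16}. Bhattacharyya and Bhowmick \cite{BB15} consider non-prime fields. There, multiplication by scalars splits each top derivative into Frobenius components, and these must be kept independent of one another. We prove the version that we need directly.

\medskip
\noindent\textbf{Structure of paper.} Section~\ref{sec:prelim} collects the results that we quote. The three steps occupy Sections~\ref{sec:int}, \ref{sec:equi} and~\ref{sec:sym}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

Let $H=\F^2$ be the hyperbolic plane, with form $\tau(b)$ where $b((y,z),(y',z'))=yz'^*$. A map $(\ell,\ell')\colon U\to H$ pulls this form back to $\tau(\ell\otimes\ell')$. Every classical space is an orthogonal sum $H^n\perp V_0$ with $\dim V_0\le2$. By Witt's theorem, isometries between subspaces extend to the whole space.

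A function $P$ from $V$ to an abelian group is a \textbf{polynomial of degree at most $d$} if all differences $\Delta_{h_1}\cdots\Delta_{h_{d+1}}P$ vanish, where $\Delta_hP(v)=P(v+h)-P(v)$. Only the additive structure of $V$ is involved, so $v\mapsto v_1^p$ has degree $1$. We normalize polynomials by $P(0)=0$. Their values then have bounded $p$-power order.

Our polynomials take values in $\Q_p/\Z_p\subset\R/\Z$ or in $K/\cO\cong(\Q_p/\Z_p)^\nu$. We identify the $p$-torsion of $K/\cO$ with $\F$. The top derivative
\[D^dP(h_1,\dots,h_d)=\Delta_{h_1}\cdots\Delta_{h_d}P\]
is then a symmetric $\F_p$-multilinear form with values in $\F$. The relation $(1+\Delta_h)^p=1$ shows that $pP=0$ if $d<p$. For $d\ge p$ it shows that $pP$ has degree at most $d-p+1$ and that
\begin{equation}
\label{eq:diag}
D^dP(h,\dots,h,h_{p+1},\dots,h_d)=-D^{d-p+1}(pP)(h,h_{p+1},\dots,h_d);
\end{equation}
see \cite[Eq.~(4.1)]{TZ12}.

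As in \cite{TZ12}, we work in an ultraproduct. Fix a non-principal ultrafilter and a sequence of spaces $V_n=\F^{N_n}$. A \textbf{limit function} on $V=\prod V_n$ is a sequence of functions on the $V_n$, two being identified if they agree for almost all $n$. A limit polynomial has degree bounded independently of $n$. Averages and norms are limits along the ultrafilter, so they are ordinary numbers.

\begin{defn}
For $d\geq2$, a limit $\F_p$-multilinear form $T\colon V^d\to\F$ is \textbf{negligible} if it has bounded partition rank. This means that it is a finite sum of products of two $\F$-valued $\F_p$-multilinear limit forms on complementary non-empty sets of variables.
\end{defn}

Negligible forms make up an $\F$-vector space. They are preserved by linear substitutions in each variable, and $T$ is negligible exactly when its $\F_p$-coordinates are.

\begin{thm}
\label{thm:quoted}
Let $d\ge2$.
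\begin{enumerate}
\item[(a)] A limit multilinear form $T\colon V^d\to\frac1p\Z/\Z$ is negligible if and only if $\E\,e(T)>0$.
\item[(b)] If $f$ is a $1$-bounded limit function with Gowers norm $\|f\|_{U^{d}}>0$, then $\E f\,e(P)\ne0$ for some limit polynomial $P\colon V\to\R/\Z$ of degree at most $d-1$.
\item[(c)] Let $P\colon V\to\R/\Z$ be a limit polynomial of degree at most $d$. Then $D^dP$ is negligible if and only if $P$ is a function of finitely many limit polynomials of degree at most $d-1$.
\item[(d)] If the conditions in (c) hold, then $P=pP'$ for a limit polynomial $P'$ of degree at most $d+p-1$ such that $D^{d+p-1}P'$ is negligible.
\end{enumerate}
\end{thm}

Part (a) is the equivalence of analytic rank and partition rank \cite{Lov19,Mil19,Jan20}. The other parts are from \cite{TZ12}: they are the inverse theorem, its version for polynomial phases, and the exact roots theorem of Section~4 of that paper. To pass to our wording, use (a) and the identity $\|e(P)\|_{U^d}^{2^d}=\E\,e(D^dP)$. Parts (c) and (d) apply to $K/\cO$-valued polynomials one coordinate at a time.

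An $\F_p$-multilinear form $T\colon V^d\to\F$ is uniquely a sum of components $T_t$, indexed by $t\in(\Z/\nu\Z)^d$, where multiplying the $r$th variable by $\theta\in\F$ multiplies $T_t$ by $\theta^{p^{t_r}}$. Each $T_t$ is an $\F$-linear combination of the forms $T(\theta_1h_1,\dots,\theta_dh_d)$. Hence the components of a negligible form are negligible.

A \textbf{type} is a finite multiset $a$ of elements of $\Z/\nu\Z$, and $|a|$ denotes its size. The type of $T_t$ is the multiset of entries of $t$. If $T$ is symmetric, its components of a given type differ only by permutations of the variables. To \textbf{split} a type is to replace one element $s$ by $p$ copies of $s-1$. We write $a\to^jb$ if $b$ arises from $a$ by $j$ splittings; then $|b|=|a|+j(p-1)$.

\begin{lemma}
\label{lem:diag}
Let $a\to^1b$ with $|a|\ge2$, and let $P\colon V\to K/\cO$ be a limit polynomial of degree at most $|b|$. If the components of $D^{|b|}P$ of type $b$ are negligible, then so are the components of $D^{|a|}(pP)$ of type $a$.
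\end{lemma}

\begin{proof}
Put $d=|b|$ and expand the left side of \eqref{eq:diag} into components. Cyclic permutation of $t_1,\dots,t_p$ does not change a term, so the terms cancel in groups of $p$ unless $t_1=\dots=t_p$. A term with $t_1=\dots=t_p=s-1$ is symmetric in its first $p$ variables. It is therefore additive in $h$, and it scales by $\theta^{p^s}$. Comparing components gives
\[T(h,\dots,h,h_{p+1},\dots,h_d)=-T'(h,h_{p+1},\dots,h_d),\]
where $T$ is a component of $D^dP$ of type $b$, and $T'$ is a component of $D^{|a|}(pP)$ of type $a$.

Write $T=\sum_jA_jB_j$, where $B_j$ is the factor involving $h_d$. The expressions $A_j(h,\dots,h,h_{p+1},\dots,h_{d-1})$ are finitely many polynomials of bounded degree, all vanishing at the origin. By Warning's second theorem \cite{War35}, their common zeros have positive density. At each common zero, $T'$ vanishes identically in $h_d$. Thus every $\F_p$-coordinate of $T'$ has positive bias, and Theorem~\ref{thm:quoted}(a) applies.
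\end{proof}

\section{Integration by Teichm\"uller polynomials}
\label{sec:int}

For a type $a=\{t_1,\dots,t_d\}$, an \textbf{$a$-monomial} on $\F^N$ is a function $\prod_r[v_{i_r}]^{p^{t_r}}$, where the indices $i_r$ may repeat. Let $M_a(\F^N)$ be the $\cO$-span of these functions.

\begin{lemma}
\label{lem:expand}
If $R\in M_a(\F^N)$ and $\phi\colon\F^k\to\F^N$ is linear, then
\[R\circ\phi\in\sum_{j\ge0}p^j\sum_{a\to^jb}M_b(\F^k).\]
\end{lemma}

\begin{proof}
By multiplicativity it suffices to expand one factor $[y_1+\dots+y_k]^{p^t}$, and after replacing $y_s$ by $y_s^{p^t}$ we may take $t=0$. We have
\begin{equation}
\label{eq:witt}
[y_1+\dots+y_k]=\lim_{n\to\infty}\ \sum_{m_1+\dots+m_k=p^n}\binom{p^n}{m_1,\dots,m_k}\prod_s\big[y_s^{p^{-n}}\big]^{m_s},
\end{equation}
because $\sum_s[y_s^{p^{-n}}]$ is congruent modulo $p$ to the lift of $(\sum_sy_s)^{p^{-n}}$.

Write each $m_s$ in base $p$ as a sum of powers of $p$. This exhibits the product in \eqref{eq:witt} as a $b$-monomial. Adding up these powers to reach $p^n$ takes some number $j$ of carries, and each carry reverses a splitting. So $\{0\}\to^jb$. By Kummer's theorem, the multinomial coefficient has valuation exactly $j$. Submodules of $\cO^{\F^k}$ are closed, so we may pass to the limit.
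\end{proof}

For $R\in M_a$ and $\mu\in K$ with $\val\mu=-j-1<0$, define the \textbf{weight} of the term $\mu R$ to be $|a|+j(p-1)$.

\begin{lemma}
\label{lem:degree}
The degree of $\mu R\bmod\cO$ is at most its weight.
\end{lemma}

\begin{proof}
Let $m$ be one more than the weight, and expand $R(v+h_1+\dots+h_m)$ by Lemma~\ref{lem:expand}. Only the monomials that involve every $h_r$ survive in $\Delta_{h_1}\cdots\Delta_{h_m}R(v)$. These have at least $m$ factors, so their coefficients are divisible by $p^{j+1}$.
\end{proof}

For $R\in M_a$, the reduction $\bar R$ is a combination of products of $|a|$ semilinear functions. Hence all non-zero components of $D^{|a|}\bar R$ have type $a$. Conversely, an $\F$-valued polynomial of degree at most $d$ is a combination of products of at most $d$ additive functions. It is therefore a sum of reductions of elements of the $M_a$ with $|a|\le d$.

For $|a|\ge2$, let $W_a$ be the module of limit elements $R\in M_a(V)$, modulo those for which $D^{|a|}\bar R$ is negligible. This is an $\F$-vector space. The Frobenius automorphism $\sigma$ of $\cO$ acts on values, and takes $M_a$ to $M_{a+1}$ and $W_a$ to $W_{a+1}$. Here $a+1$ is the shift of every element of $a$.

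We fix a family $(R_i)_{i\in I}$ of limit elements $R_i\in M_{a_i}(V)$, with $|a_i|\ge2$, such that:
\begin{itemize}
\item for each $a$ with $|a|\ge2$, the $R_i$ with $a_i=a$ give a basis of $W_a$;
\item $\sigma$ permutes the family.
\end{itemize}
To construct it, take one type $a$ from each orbit under shifts, and let $f\geq1$ be minimal with $a+f=a$. By Galois descent, $M_a$ is spanned over $\cO$ by its $\sigma^f$-fixed elements. Choose a basis of $W_a$ from among them, and transport it by $\sigma,\dots,\sigma^{f-1}$.

\begin{prop}[Integration]
\label{prop:int}
Let $P\colon V\to K/\cO$ be a limit polynomial of degree at most $d$, where $d\ge2$. Then
\[P=\sum_i\mu_iR_i+E,\]
where the sum is finite, its terms have weight at most $d$, and $D^dE$ is negligible. Consequently, every limit polynomial is a function of finitely many $\F_p$-linear forms and finitely many functions $R_i\bmod p^k$.
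\end{prop}

\begin{proof}
We induct on $d$. We first find terms $\mu_iR_i$ of weight at most $d$, and a polynomial $E_1$ of degree at most $d$ with $D^dE_1$ negligible, such that $P-\sum_i\mu_iR_i-E_1$ is killed by $p$.

If $d<p$, nothing need be subtracted. If $d=p$, each coordinate of $pP$ has the form $[\ell]/p$ for a linear form $\ell\colon V\to\F_p$. Take the corresponding coordinate of $E_1$ to be $[\ell]/p^2$. It has degree at most $p$ by Lemma~\ref{lem:degree} over $\F_p$, and its top derivative is a multiple of $\ell(h_1)\cdots\ell(h_p)$.

If $d>p$, induction gives $pP=\sum_i\mu_i'R_i+E_0$, with weights at most $d-p+1$ and $D^{d-p+1}E_0$ negligible. Put $\mu_i=\mu_i'/p$, and let $E_1$ be the root of $E_0$ from Theorem~\ref{thm:quoted}(d).

What remains is an $\F$-valued polynomial of degree at most $d$. Write it as a sum of reductions of elements of the $M_a$, and expand those with $|a|=d$ in the bases of the $W_a$. This adds terms of weight $d$ and leaves a negligible top derivative, proving the first assertion. The second follows by induction on the degree, applying Theorem~\ref{thm:quoted}(c) to $E$.
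\end{proof}

\section{Equidistribution along linear forms}
\label{sec:equi}

\begin{prop}
\label{prop:equi}
Let $U=\F^k$. Given finitely many coefficients $\lambda_{i,x}\in K$, define $S\colon\Hom_\F(U,V)\to K/\cO$ by
\[S(\phi)=\sum_{i}\sum_{x\in U}\lambda_{i,x}R_i(\phi(x)).\]
Then either $S=0$, or there is $d\ge2$ such that $S$ has degree at most $d$ and $D^dS$ is not negligible.
\end{prop}

\begin{proof}
The functions $[x]^m=\prod_s[x_s]^{m_s}$, for $m\in\{0,\dots,q-1\}^k$, form an $\cO$-basis of $\cO^U$, since their reductions form a basis of $\F^U$. Every $b$-monomial equals one of them. Let $\eta_m\colon U\to\cO$ be the dual basis, so that $\sum_x\eta_m(x)[x]^{m'}=1_{m=m'}$. Put
\[R_{i,m}(\phi)=\sum_x\eta_m(x)R_i(\phi(x)),\qquad \mu_{i,m}=\sum_x\lambda_{i,x}[x]^m.\]
Then $R_{i,m}(\phi)$ is the coefficient of $[x]^m$ in $R_i\circ\phi$, and $S=\sum_{i,m}\mu_{i,m}R_{i,m}$.

For $\mu_{i,m}\ne0$, put $J(i,m)=-\val\mu_{i,m}-1$. Call such a pair $(i,m)$ \emph{active} if $[x]^m$ is a $b$-monomial for some $b$ with $a_i\to^jb$ and $0\le j\le J(i,m)$. By Lemma~\ref{lem:expand}, all other pairs contribute $0$ modulo $\cO$. So $S=0$ if no pair is active. For an active pair we may take $j=J(i,m)$, since replacing a factor $[x_s]^{p^t}$ by $p$ factors $[x_s]^{p^{t-1}}$ does not change the function.

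Let $d$ be the largest weight of $\mu_{i,m}R_i$ over all active pairs. Then $d\geq2$, and $S$ has degree at most $d$ by Lemma~\ref{lem:degree}. Among the active pairs of weight $d$, choose $(i_0,m)$ with $J=J(i_0,m)$ as large as possible. Put $a=a_{i_0}$, and write
\[[x]^m=\prod_{r=1}^d[x_{s_r}]^{p^{t_r}},\qquad a\to^Jb=\{t_1,\dots,t_d\}.\]
For this $m$, let $P=\sum_i\mu_{i,m}R_i$, summed over the $i$ with $(i,m)$ active.

Suppose that $D^dS$ is negligible. Given $v_1,\dots,v_d\in V$, let $h_r\in\Hom_\F(U,V)$ be the map $x\mapsto x_{s_r}v_r$. Then
\[D^dS(h_1,\dots,h_d)=\sum_{(i,m')\text{ active}}\ \sum_x\ol{\eta_{m'}(x)}\,D^d(\mu_{i,m'}R_i)(x_{s_1}v_1,\dots,x_{s_d}v_d).\]
Take the $t$-component in $v_1,\dots,v_d$. The scalars $x_{s_r}$ come out as the factor $x^m$, and $\sum_x\ol{\eta_{m'}(x)}x^m=1_{m=m'}$. So this component equals $(D^dP)_t$, which is therefore negligible. After $J$ applications of Lemma~\ref{lem:diag}, the components of $D^{|a|}(p^JP)$ of type $a$ are negligible.

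Each term $p^J\mu_{i,m}R_i$ of $p^JP$ either vanishes modulo $\cO$ or has weight at most $|a|$. If its weight equals $|a|$, then $\mu_{i,m}R_i$ has weight $d$ and $J(i,m)\ge J$. The choice of $J$ forces $J(i,m)=J$, so the term is a non-zero multiple of $\bar R_i$ and $|a_i|=|a|$. Hence the part of $D^{|a|}(p^JP)$ of type $a$ is
\[D^{|a|}\sum_{i\colon a_i=a}c_i\bar R_i,\qquad c_i\in\F,\quad c_{i_0}\ne0.\]
This form is not negligible, because the $R_i$ are independent in $W_a$. We have reached a contradiction.
\end{proof}

\section{Symmetrization}
\label{sec:sym}

In this section all maps are linear, and $Y\subset U$ is a set of non-zero vectors, no two of them proportional. Let $\Bal(Y)\le\Form(U)$ consist of the forms $\beta_u$, where $u$ is a lifted quadric that is built from linear functions and vanishes on $Y$. For $g\colon U\to H$, write $\kappa_g$ for the pullback of the form of $H$.

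\begin{lemma}
\label{lem:weights}
For each $\beta\in\Bal(Y)$ there is $w\colon\Hom_\F(U,H)\to\Z$ such that $\sum_gw(g)\kappa_g=\beta$ and
\begin{equation}
\label{eq:balanced}
\sum_{g\colon g(x)=z}w(g)=0\qquad\text{for all }x\in Y\text{ and }z\in H.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the group of sesquilinear forms $\sum_{(\ell,\ell')}w(\ell,\ell')\,\ell\otimes\ell'$, where $w$ is an integer solution of \eqref{eq:balanced}. The substitution $(\ell,\ell')\mapsto(\theta\ell,\ell')$ shows that $B$ is an $\F$-vector space. Every $\cO$-valued solution $W$ of \eqref{eq:balanced} is an $\cO$-combination of integer solutions. So $\sum\ol{W(\ell,\ell')}\,\ell\otimes\ell'$ also belongs to $B$.

Write $\beta=\beta_u$, with $u=\sum_ic_i(\ell_i,\ell_i')$ vanishing on $Y$. Choose $\eta\colon\F\to\cO$ with $\sum_s\eta(s)[s]^m=1_{m=1}$ for $0\le m<q$. For any $\Phi\colon H\to\cO$, expansion in monomials gives
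\[\sum_{s,t\in\F}\eta(s)\eta(t)\Phi(sy,t^*z)=\gamma_\Phi\,[yz^*],\]
where $\gamma_\Phi$ does not depend on $(y,z)$. Let $W$ be the sum, over all $i,s,t$, of a mass $c_i\eta(s)\eta(t)$ at the map $(s\ell_i,t^*\ell_i')$. Then
\[\sum_gW(g)\Phi(g(x))=\gamma_\Phi\,u(x)=0\qquad(x\in Y),\]
so $W$ solves \eqref{eq:balanced}. Its sesquilinear form is $\sum_i\bar c_i\,\ell_i\otimes\ell_i'$, which therefore lies in $B$. Now apply $\tau$.
\end{proof}

Below, $o(1)$ denotes a quantity that tends to zero as $\dim V\to\infty$, uniformly over classical spaces $V$ and $1$-bounded functions $f_x\colon V\to\mathbb C$.

\begin{prop}
\label{prop:key}
Let $\Theta\colon\Form(U)\to\R/\Z$ be a homomorphism that does not vanish on $\Bal(Y)$. Then
\begin{equation}
\label{eq:key}
\E_{\phi\in\Hom_\F(U,V)}\,e(\Theta(\kappa_\phi))\prod_{x\in Y}f_x(\phi(x))=o(1).
\end{equation}
\end{prop}

\begin{proof}
Suppose not. Taking a sequence of counterexamples, we obtain a limit classical space $V$ of unbounded dimension and limit functions $f_x$ for which the average in \eqref{eq:key} is a non-zero number $\Lambda$. Put $\Omega=\Hom_\F(U,V)$ and $\omega(\phi)=\Theta(\kappa_\phi)$. Then $\omega$ has degree at most $2$ on $\Omega$.

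We first replace the $f_x$ by polynomial phases. Fix $x\in Y$. Apply the Cauchy--Schwarz inequality once along each subgroup $\{\phi\colon\phi(y)=0\}$ with $y\in Y\setminus\{x\}$, which removes $f_y$. Apply it three more times along $\Omega$, which removes $e(\omega)$. Evaluation at $x$ maps each of these groups onto $V$, so
\begin{equation}
\label{eq:cs}
|\Lambda|\le\|f_x\|_{U^s},\qquad s=|Y|+2.
\end{equation}

We now use a dual function, in the manner called stashing in \cite{Man21}. Let $F(v)$ be the average of $e(\omega)\prod_{y\ne x}f_y(\phi(y))$ over all $\phi$ with $\phi(x)=v$. Then $\Lambda=\E f_xF$, so $\E\,\ol FF\ge|\Lambda|^2$. The last average is \eqref{eq:key} with $\ol F$ in place of $f_x$, and \eqref{eq:cs} gives $\|F\|_{U^s}>0$. By Theorem~\ref{thm:quoted}(b), there is a limit polynomial $P_x$ with $\E\,e(P_x)F\ne0$. Thus we may replace $f_x$ by $e(P_x)$ and keep a non-zero average. Do this for each $x\in Y$ in turn.

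By Proposition~\ref{prop:int} and Fourier expansion on a finite group, each $e(P_x)$ is a finite linear combination of phases $e(L+\sum_i\Tr(\mu_iR_i))$. Here $L$ is additive and $\Tr$ is the trace from $K$ to $\Q_p$. Since $\sigma$ permutes the $R_i$, each $\Tr(\mu_iR_i)$ is itself a $K$-linear combination of the $R_i$. Selecting one term for each $x$, we find
\[G(\phi)=\omega(\phi)+S(\phi)+\sum_{x\in Y}L_x(\phi(x))\qquad\text{with}\qquad\E\,e(G)\ne0.\]
The $L_x$ are additive, and $S$ is as in Proposition~\ref{prop:equi}, has values in $\Q_p/\Z_p$, and involves only points $x\in Y$.

If $G$ has degree at most $d$, where $d\geq 2$, then
\[\E\,e(D^dG)=\|e(G)\|_{U^d}^{2^d}\ge|\E\,e(G)|^{2^d}>0,\]
so $D^dG$ is negligible. When $d\ge3$ we have $D^dG=D^dS$. Proposition~\ref{prop:equi} therefore forces $S$ to have degree at most $2$. It follows that $G$ has degree at most $2$ and that the bilinear form $D^2G$ has bounded rank.

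On the radical of this bilinear form, $G$ is additive. Hence $G$ vanishes on an $\F_p$-subspace of $\Omega$ of bounded codimension. That subspace contains $\Hom_\F(U,V')$ for some $\F$-subspace $V'\le V$ of bounded codimension. Since $V'$ contains non-degenerate subspaces of arbitrarily large dimension, there is an isometric embedding $\iota\colon H\to V'$.

Choose $\beta\in\Bal(Y)$ with $\Theta(\beta)\ne0$, and take $w$ from Lemma~\ref{lem:weights}. The difference $G-\omega$ is a sum of functions of the individual values $\phi(x)$, $x\in Y$. By \eqref{eq:balanced} these cancel, leaving
\[0=\sum_gw(g)\,G(\iota\circ g)=\sum_gw(g)\,\Theta(\kappa_g)=\Theta(\beta).\]
This is a contradiction.
\end{proof}

\begin{cor}
\label{cor:count}
Let $U_0\le U$, and suppose that $\beta\in\Form(U_0)$ is the restriction of an element of $\Bal(Y)$. Then
\[\E_\phi\,1\big(\kappa_\phi|_{U_0}=\beta\big)\prod_{x\in Y}f_x(\phi(x))=\E_\phi\,1\big(\kappa_\phi|_{U_0}=0\big)\prod_{x\in Y}f_x(\phi(x))+o(1).\]
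Also, $\kappa_\phi|_{U_0}$ takes each value with probability $|\Form(U_0)|^{-1}+o(1)$.
\end{cor}

\begin{proof}
Expand both indicators in the characters of $\Form(U_0)$. Characters that are trivial at $\beta$ contribute equally to the two sides. Each of the others contributes $o(1)$, by Proposition~\ref{prop:key}. The last assertion is the case $Y=\emptyset$, where $\Bal(Y)=\Form(U)$.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.

\medskip
(i)$\Rightarrow$(iv). Let $\pi$ be the $\cO$-linear map sending a lifted quadric $u$ to $u|_X\in\cO^X$. By the Smith normal form, there is $j$ such that
\[\im\pi\cap p^j\cO^X\subseteq p\im\pi.\]
Write $V=H^n\perp V_0$ with $\dim V_0\le2$. Give the vector $((y_1,z_1),\dots,(y_n,z_n),v_0)$ the colour
\[\Big(\sum_i[y_iz_i^*]\bmod p^j,\ v_0\Big).\]
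At most $q^{j+2}$ colours are used, so for large $n$ there is a monochromatic copy $\phi$. Its $V_0$-coordinate is constant on $X$, and hence on $U$. If its other coordinates are $(\ell_i,\ell_i')$, then $\beta=\tau(\sum_i\ell_i\otimes\ell_i')$. Moreover, for some $c\in\cO$, the lifted quadric
\[u=\sum_i(\ell_i,\ell_i')-c\,(1,1)\]
has $\pi(u)\in p^j\cO^X$. So $\pi(u)=p\,\pi(u')$ for some $u'$. The lifted quadric $u-pu'$ vanishes on $X$ and has form $\beta$.

\medskip
(iv)$\Rightarrow$(iii). Affine maps on $U$ are the same as linear maps on $\F\oplus U$, evaluated at the points $(1,x)$. Put $Y=\{1\}\times X$. Condition (iv) says that $\beta$ is the restriction to $0\oplus U$ of an element of $\Bal(Y)$.

Let $A\subseteq V$ have density at least $\delta$, and let $\phi\colon U\to V$ be a uniformly random affine map. It is injective with probability $1-o(1)$. By Corollary~\ref{cor:count}, the proportion of copies of $(X,\beta)$ that lie in $A$ is within $o(1)$ of the proportion of copies of $(X,0)$ that lie in $A$. It remains to bound the latter from below.

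By the theorem of Furstenberg and Katznelson \cite{FK85}, there is $m$ such that every subset of $\F^m$ of density at least $\delta/2$ contains an affine subspace of dimension $k=\dim U$. Choose uniformly and independently an injective affine map $\psi\colon\F^m\to V$ with $\kappa_\psi=0$, and an injective affine map $\chi\colon U\to\F^m$. By Witt's theorem, $\psi\circ\chi$ is a uniformly random copy of $(X,0)$.

Each point $\psi(y)$ is uniform in $V$. So with probability at least $\delta/2$, the set $\psi^{-1}(A)$ has density at least $\delta/2$. When this happens, it contains $\chi(U)$ with probability at least $q^{-m(k+1)}$. Thus (iii) holds with $c=\delta q^{-m(k+1)}/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Reduction modulo $p$ shows that a $p$-adically spherical configuration is spherical. Conversely, suppose that $X$ is spherical. Writing the equation of the sphere as a sum of products of affine functions gives a lifted quadric $u$ with $\beta_u=\beta$ and $u|_X\in p\cO^X$. It suffices to find, for each $x\in X$, a lifted quadric $u_x$ with form $0$ whose restriction to $X$ is $p$ times a unit at $x$ and zero elsewhere.

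Let $\gamma$ be the coefficient of $\prod_{r=1}^p[y_r^{1/p}]$ in the expansion of $[y_1+\dots+y_p]$ in the monomial basis. A term of \eqref{eq:witt} that involves all $p$ variables has at least one carry. It has exactly one only if every $m_r$ equals $p^{n-1}$. Hence $\val\gamma=1$.

Let $\eta\colon\F^p\to\cO$ be the element of the dual basis that extracts this coefficient. Since $|X|\le p+2$, there are affine functions $\ell_0,\dots,\ell_p$, all equal to $1$ at $x$, such that each other point of $X$ is a zero of one of them. Put
\[u_x=\sum_{s\in\F^p}\eta(s)\,\big(\ell_0,\ s_1\ell_1+\dots+s_p\ell_p\big).\]
Its values are $\gamma[\ell_0]\prod_{r\geq1}[\ell_r^{1/p}]$, as required. Its form is zero because $\sum_s\eta(s)[s_r]=0$ for each $r$.

\medskip
(b) Take any lifted quadric with form $\beta$ and average it over the group. This is possible because the order of the group is a unit in $\cO$. The result has form $\beta$ and is constant on $X$. Now subtract a multiple of $(1,1)$.

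\medskip
(c) The lifted quadric $(\ell,\ell')-(\ell',\ell)$ vanishes everywhere, and its form is $2\tau(\ell\otimes\ell')$. For odd $q$ these forms generate $\Form(U)$. This proves the first statement, and also shows that $\Bal(Y)=\Form(U)$ for every $Y$.

For the second statement, let $Y$ contain one non-zero vector from each one-dimensional subspace of $U$. By the Graham--Leeb--Rothschild theorem \cite{GLR72}, there is $m$ such that every $r$-colouring of the one-dimensional subspaces of $\F^m$ has a monochromatic subspace of dimension $\dim U$. Average over totally isotropic linear subspaces of dimension $m$, as in the proof above. This shows that the proportion of injective linear maps with $\kappa_\phi=0$ that have monochromatic image is bounded below. Corollary~\ref{cor:count}, applied with $U_0=U$ to each colour class, transfers the bound to any prescribed $\beta$.

\medskip
(d) Put $k=2p-1$. The set $X$ lies on the sphere $x\cdot x=0$. Suppose that a lifted quadric $u$ with form $x\cdot x$ vanishes on $X$. Apply Lemma~\ref{lem:expand} with an extra variable that is then set to $1$. Modulo $p^2$, it expresses $u$ as a combination of monomials with at most two factors $[x_s]$, plus $p$ times a combination of monomials with at most $p+1$ factors $[x_s]^{p^t}$. The coefficient of each $[x_s]^2$ in the first part is $1$ modulo $p$.

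Average $u$ over all changes of sign of the coordinates, and restrict to $\{0,1\}^k$. Only monomials containing each variable an even number of times survive. Since $u(0)=0$, the average is congruent modulo $p^2$ to
\[\sum_sc_sx_s+p\sum_{1\le|T|\le(p+1)/2}c_T\prod_{s\in T}x_s,\qquad c_s\equiv1\pmod p.\]
It vanishes at every vector with exactly $p$ ones. Summing over these vectors gives
\[\binom{2p-2}{p-1}\sum_sc_s+p\sum_Tc_T\binom{2p-1-|T|}{p-1}\equiv0\pmod{p^2}.\]
As $1\le|T|\le p-1$, every binomial coefficient in the second sum is divisible by $p$. The first binomial coefficient has valuation exactly $1$, and $\sum_sc_s\equiv-1\pmod p$. This is a contradiction, so $X$ is not Ramsey by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Our proof uses an ultraproduct and gives no rate of decay in Proposition~\ref{prop:key}. We expect the following.

\begin{conj}
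The average in \eqref{eq:key} is $O(q^{-c\dim V})$, where $c>0$ and the implied constant depend only on $\F$ and $U$.
\end{conj}

This would make the dimension in Theorem~\ref{thm:main} depend effectively on the bounds in the Furstenberg--Katznelson theorem.

Corollary~\ref{cor:main} also leaves a gap. Over a field of odd characteristic $p$, the smallest spherical configuration that is not Ramsey has more than $p+2$ points and at most $2^p\binom{2p-1}{p}+1$. By Theorem~\ref{thm:main}, finding its size is a question about the lattice spanned by Teichm\"uller lifts of products of two affine functions. We do not know whether the answer is polynomial in $p$.

\end{document}
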